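\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{case}{Case}
\newtheorem{claim}{Claim}[case]

\def\D{\Delta}
\def\eps{\varepsilon}
\def\pr{\mathbb{P}}
\def\ex{\mathbb{E}}
\def\one{\mathbf{1}}
\def\cov{\operatorname{Cov}}

\title[Local Total Edge Irregularity Strength]
{The Local Version of Total Edge Irregularity Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi'_t(G)$ be the least $k$ for which there is a weighting
$\hat w:E\cup V\to\{1,\ldots,k\}$ such that the sums
$\hat w(u)+\hat w(uv)+\hat w(v)$ form a proper edge coloring of $G$.
Counting at a vertex of maximum degree $\D$ gives
$\chi'_t(G)\ge\frac{\D+1}{2}$, and Brandt, Budajov\'a, Rautenbach and Stiebitz
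asked if this bound is always correct up to an additive constant.
We show that it is not: for every sufficiently large $\D$ there is a
$\D$-regular graph with $\chi'_t(G)>\frac\D2+\D^{1/1000}$. Thus the local
analogue of the Ivan\v{c}o--Jendrol' conjecture fails by a power of $\D$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a simple graph $G=(V,E)$ with $m$ edges and maximum degree $\D$.
A weighting $\hat w:E\cup V\to\{1,\ldots,k\}$ gives each edge $uv$ the sum
\[
 \hat w(u)+\hat w(uv)+\hat w(v).
\]
The {\em total edge irregularity strength} $tes(G)$ of Ba\v{c}a, Jendrol',
Miller and Ryan~\cite{BJMR} is the least $k$ for which all these sums can be
made distinct. Only $3k-2$ sums are possible, and only $2k-1$ of them can
occur at any one vertex. Ivan\v{c}o and Jendrol'~\cite{IJ} conjectured that,
apart from $K^5$, these are the only obstructions. Extending work of Brandt,
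Mi\v{s}kuf and Rautenbach~\cite{BMR}, Pfender proved this for large graphs;
see~\cite{BST} for a recent result on cubic graphs.

\begin{theorem}[Pfender~\cite{P}]\label{global}
If $m\ge 7\times10^{10}$, then
$tes(G)=\max\left\{\left\lceil\frac{m+2}{3}\right\rceil,
\left\lceil\frac{\D+1}{2}\right\rceil\right\}$.
\end{theorem}

In~\cite{BBRS}, Brandt, Budajov\'a, Rautenbach and Stiebitz introduce the local
version of this parameter. Call $\hat w$ {\em proper} if any two edges with a
common end have different sums, and let $\chi'_t(G)$ be the least $k$ admitting
a proper weighting. The first obstruction now disappears, and the second gives
$\chi'_t(G)\ge\frac{\D+1}{2}$. They show that this is asymptotically sharp.

\begin{theorem}[Brandt et al.~\cite{BBRS}]\label{upper}
Every graph satisfies $\chi'_t(G)\le\frac\D2+O(\sqrt{\D\log\D})$.
\end{theorem}

They also ask for a local counterpart of the Ivan\v{c}o--Jendrol' conjecture,
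in which an additive constant is allowed.

\begin{problem}[Brandt et al.~\cite{BBRS}]\label{prob}
Is there a constant $K$ such that $\chi'_t(G)\le\frac{\D+1}{2}+K$ for every
graph $G$?
\end{problem}

The answer is positive in special classes, for instance for outerplanar
graphs~\cite{WY}. Theorem~\ref{global} and Vizing's theorem both suggest a
positive answer in general. We prove that the answer is negative, and that it
remains negative if $K$ is replaced by any power of $\log\D$.

\begin{theorem}\label{main}
For every sufficiently large $\D$ there is a $\D$-regular graph $G$ with
\[
 \chi'_t(G)>\frac\D2+\D^{1/1000}.
\]
\end{theorem}

Together with Theorem~\ref{upper}, this shows that the largest value of
$\chi'_t(G)-\frac\D2$ is $\D^{\Theta(1)}$. We do not determine the exponent, and
we have not tried to optimize the constant $1/1000$.

The proof rests on an identity satisfied by all nearly optimal proper
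weightings, which we derive in Section~\ref{prelim}. In an expanding graph
without large negative eigenvalues, it leaves two possibilities. Either most
vertex weights are close to an end of the allowed range, or the vertex weights
are equidistributed. In Section~\ref{constr} we construct a graph with a
separate obstruction to each of them, and Section~\ref{mainproof} contains the
proof of Theorem~\ref{main}.

Our graph notation follows~\cite{D}. For a function $f$ on the vertices we write
$f(S):=\sum_{v\in S}f_v$. Further, $\|x\|$ is the distance from $x$ to the nearest
integer, and $x^+:=\max\{x,0\}$. All constants in $O(\cdot)$ are absolute.
An {\em arc} is an interval of the circle $\mathbb R/\mathbb Z$, running in the
positive direction from one point to another, and $|I|$ is its length. By
$\int\cdots\,dI$ we denote the average over arcs with independent uniform end
points; null sets of arcs are ignored. For $0\le\ell\le1$, the arcs containing
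a point $x$ but not $x+\ell$ have measure $\ell(1-\ell)$ and mean length
$\frac12$.

\section{Preliminary Results}\label{prelim}

In this section, $H$ is a loopless multigraph on $V$ with maximum degree at most
$\D$, and $G$ is its underlying simple graph. Let $s\ge\D/2$, and let $\hat w$
be a proper weighting of $G$, shifted to take values in $\{0,1,\ldots,s\}$.
Every edge of $H$ inherits its weight from $G$. We set
\[
 x_v:=\frac{\hat w(v)}{s},\qquad \xi_v:=x_v-\frac12,\qquad
 \ell_e:=\frac{\hat w(e)}{s},\qquad \delta_v:=2s+1-d_G(v).
\]
From now on, edges are edges of $H$. For a fixed vertex $v$, the symbol
$\sum_{e=uv}$ denotes a sum over all edges at $v$. Since $\hat w$ is proper and
$\delta_v\ge 2s+1-\D\ge 1$, we have the following.

\begin{fact}\label{equi}
For each $v$, the multiset of the numbers $x_u+\ell_e$ with $e=uv$ arises from
$\{0,\frac1s,\frac2s,\ldots,2\}$ by deleting $\delta_v$ elements and adding at
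most $\delta_v$ elements. In particular, every interval $I\subseteq[0,2]$
contains $\frac\D2|I|+O(\delta_v)$ of these numbers, and every arc $I$ contains
$\D|I|+O(\delta_v)$ of them modulo $1$.
\end{fact}

Let $c(x,\ell):=\min\{x\ell,(1-x)(1-\ell)\}$, and define
\[
 C_v:=\sum_{e=uv}c(x_v,\ell_e),\qquad m_v:=\sum_{e=uv}\|\ell_e\|.
\]
Note that $C_v\ge\|x_v\|m_v\ge0$. The identity mentioned in the introduction is
the next lemma.

\begin{lemma}\label{identity}
$\displaystyle\sum_{v\in V}C_v=-2\sum_{uv\in E(H)}\xi_u\xi_v
+O\Big(\sum_{v\in V}\delta_v\Big)$.
\end{lemma}

\begin{proof}
Let $\lambda_e:=\ell_e-\frac12$. Then
\[
 c(x_u,\ell_e)=x_u\ell_e-(x_u+\ell_e-1)^+
 =\xi_u\lambda_e+\tfrac14-\tfrac12|\xi_u+\lambda_e|.
\]
By Fact~\ref{equi}, every vertex $v$ satisfies
\[
 \sum_{e=uv}\left(\tfrac14-\tfrac12|\xi_u+\lambda_e|\right)=O(\delta_v)
 \quad\mbox{and}\quad
 \sum_{e=uv}(\xi_u+\lambda_e)=O(\delta_v).
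\]
In a double sum $\sum_v\sum_{e=uv}$ we may exchange $u$ and $v$ in the summand.
Writing $\approx$ for equality up to $O(\sum_v\delta_v)$, we get
\begin{multline*}
 \sum_vC_v=\sum_v\sum_{e=uv}c(x_u,\ell_e)
 \approx\sum_v\sum_{e=uv}\xi_u\lambda_e\\
 =\sum_v\xi_v\sum_{e=uv}\lambda_e
 \approx-\sum_v\xi_v\sum_{e=uv}\xi_u,
\end{multline*}
which is the assertion.
\end{proof}

Next we bound $C_v$ from below in terms of the weights on the neighbors of $v$.
For an arc $I$, let
\[
 D_v(I):=\sum_{e=uv}\one_I(x_u)-\D|I|
 \qquad\mbox{and}\qquad g_I(x):=\one_I(2x)-\one_I(x).
\]
By Fact~\ref{equi},
\begin{equation}\label{move}
 D_v(I)=\sum_{e=uv}\big(\one_I(x_u)-\one_I(x_u+\ell_e)\big)+O(\delta_v),
\end{equation}
and therefore
\begin{equation}\label{L1}
 \int|D_v(I)|\,dI\le 2m_v+O(\delta_v).
\end{equation}
Call an edge $e$ {\em short} if $\|\ell_e\|\le0.001$. Let
\[
 A:=(0.18,0.32)\cup(0.345,0.65)\cup(0.68,0.99),
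\]
a set of measure $0.755$, and let $E'$ be the set of short edges $uv$ with
$x_u\in(0.329,0.336)$ and $x_v\in A$.

\begin{lemma}\label{split}
There are numbers $0\le R_v\le C_v$ such that
\begin{enumerate}
\item[(i)] $C_v-R_v\ge\frac12\int\big(g_I(x_v)D_v(I)\big)^+dI-O(\delta_v)$
whenever $d_H(v)=\D$,
\item[(ii)] $\sum_{e\in E'}\|\ell_e\|\le100\sum_{v\in V}R_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $v$ and let $x:=x_v$. An edge $e=uv$ is {\em rising} at $v$ if
$\ell_e\le1-x$, and {\em falling} otherwise. Its {\em trace} at $v$ is the arc of
length $\ell_e$ from $x_u$ to $x_u+\ell_e$ if it is rising, and the arc of length
$1-\ell_e$ from $x_u+\ell_e$ to $x_u$ if it is falling. Let $a_\uparrow(y)$ and
$a_\downarrow(y)$ be the numbers of rising and of falling edges whose trace at
$v$ contains the point $y$. Then
\[
 C_v=x\int_0^1a_\uparrow+(1-x)\int_0^1a_\downarrow.
\]
Let $P_v$ be the arc of length $x$ from $x$ to $2x$, let $\bar P_v$ be its
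complement, and set
\[
 R_v:=x\int_{P_v}a_\uparrow+(1-x)\int_{\bar P_v}a_\downarrow.
\]
Then
\[
 C_v-R_v=\int_{P_v}\int_{\bar P_v}
 \big(a_\downarrow(y)+a_\uparrow(y')\big)\,dy'\,dy.
\]
Let $I$ be the arc from $y$ to $y'$. We have $y\in P_v$ and $y'\in\bar P_v$ if and
only if $g_I(x)=1$. Moreover, \eqref{move} gives
\begin{align*}
 D_v(I)&=a_\uparrow(y')-a_\uparrow(y)+a_\downarrow(y)-a_\downarrow(y')
 +O(\delta_v)\\
 &\le a_\downarrow(y)+a_\uparrow(y')+O(\delta_v).
\end{align*}
Thus $C_v-R_v\ge\int_{g_I(x)=1}D_v(I)^+\,dI-O(\delta_v)$. If $d_H(v)=\D$, then
passing from $I$ to its complement changes the signs of both $g_I$ and $D_v(I)$,
and (i) follows.

For (ii), let $e=uv\in E'$ with $x_v\in A$. The edge $e$ is rising at both ends or
falling at both ends, and both traces have length $\|\ell_e\|$. The trace at $v$
lies in $(0.328,0.337)$, the trace at $u$ lies within $0.001$ of $x_v$, and
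$(0.336,0.658)\subseteq P_u\subseteq(0.329,0.672)$.
If $x_v\in(0.345,0.65)$, then the trace at $u$ lies in $P_u$ and the trace at $v$
lies in $\bar P_v$. If $x_v$ is in one of the other two intervals of $A$, then the
trace at $u$ lies in $\bar P_u$ and the trace at $v$ lies in $P_v$. In all cases,
$e$ contributes at least $0.01\|\ell_e\|$ to $R_u+R_v$.
\end{proof}

Finally, we need the Kolmogorov--Rogozin inequality~\cite{R}. It states that
independent integer valued random variables $N_1,\ldots,N_h$ satisfy
\[
 \max_k\pr\Big(\sum_jN_j=k\Big)
 =O\bigg(\Big(\sum_j\big(1-\max_k\pr(N_j=k)\big)\Big)^{-1/2}\bigg).
\]

\begin{lemma}\label{anti}
Let $N_1,\ldots,N_h$ be independent integer valued random variables with
$\pr(N_j\ne0)\le0.1$, and let $a,\mu\ge1$. If
$\pr(|\sum_jN_j-\mu|\le a)\ge0.7$, then $\mu=O(a^3)$.
\end{lemma}

\begin{proof}
Let $p:=\sum_j\pr(N_j\ne0)$. The interval $[\mu-a,\mu+a]$ contains at most $3a$
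integers, so the Kolmogorov--Rogozin inequality gives $p=O(a^2)$.

Let $S_k:=N_1+\cdots+N_k$. Conditioning on $N_{k+1},\ldots,N_h$, we find numbers
$z_k$ with $\pr(|S_k-z_k|\le a)\ge0.7$, where $z_0=0$ and $z_h=\mu$. With positive
probability, the events for $k$ and for $k+1$ both occur and $N_{k+1}=0$. Hence
$|z_{k+1}-z_k|\le2a$. For $0\le i\le\frac{\mu}{5a}$, let $k_i$ be the first index
with $z_{k_i}\ge5ai$. Then $k_i<k_{i+1}$ and $z_{k_{i+1}}-z_{k_i}\ge3a$, so
$\pr(S_{k_i}\ne S_{k_{i+1}})\ge0.4$. It follows that
$p\ge0.4\lfloor\frac{\mu}{5a}\rfloor$, and so $\mu=O(a^3)$.
\end{proof}

\section{The Construction}\label{constr}

Let $\D$ be sufficiently large, and set
\[
 K:=\lfloor\D^{1/1000}\rfloor,\qquad r:=K^5,
\]
so that $\D=(1+o(1))r^{200}$. Let $t$ be the power of two with
$\frac12r^{15}<t\le r^{15}$. Choose integers $q$ and $b$ with
\[
 r^{30}\le q<r^{30}+r\qquad\mbox{and}\qquad \D=(q-1)+(r-1)(b-1).
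\]

We first describe a {\em gadget}. It has $t$ pairwise non-adjacent {\em special}
vertices, which we identify with the elements of the field $\mathbb F_t$. All
other vertices are {\em ordinary}, and they are partitioned into cliques called
{\em columns}. Each column $Q$ is completely joined to a set $Z(Q)$ of special
vertices and has size $|Q|=q-|Z(Q)|$. There are no other edges.

To define the sets $Z(Q)$, fix $\Gamma\subset\mathbb F_t$ with $|\Gamma|=t/2$ and
an integer $h$. For each of the $t^6$ polynomials $f$ over $\mathbb F_t$ of degree
at most $5$, take $h$ {\em attached} columns with $Z(Q)=f^{-1}(\Gamma)$. In
addition, take $ht^6$ {\em plain} columns with $Z(Q)=\emptyset$. For a random
attached column, the events $z\in Z(Q)$ have probability $\frac12$, and any six
of them are independent; this is the standard construction of
Joffe~\cite{J}. Every special vertex has degree
$\frac12ht^6(q-\frac{t+1}{2})$. We choose $h$ maximal such that this is at most
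$\D$. The degree is then $\D-O(r^{120})$.

Take a large number of disjoint gadgets, this number being a multiple of $b$. Let
$U$ be the set of ordinary vertices, $Z$ the set of special vertices,
$V:=U\cup Z$ and $n:=|U|$. There are between $n/q$ and $2n/q$ columns, and
counting the edges between $U$ and $Z$ gives
\begin{equation}\label{sizeZ}
 |Z|\le 2tn/\D.
\end{equation}
For each $1\le j\le r-1$, partition $U$ into sets of size $b$, the {\em lines} of
{\em class} $j$. The multigraph $H$ arises by adding a clique on every line, and
$G$ is its underlying simple graph. Every ordinary vertex has degree $\D$ in $H$.

Unless we say otherwise, $\pr$ and $\ex$ refer to a uniformly random vertex
$v\in U$, so functions on $U$ are random variables. We call random variables
{\em $\eta$-independent} if their joint distribution has total variation distance
at most $\eta$ from the product of their distributions.

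\begin{lemma}\label{lines}
If $n$ is sufficiently large in terms of $\D$, then the lines can be chosen with
the following properties.
\begin{enumerate}
\item[(a)] $|E(H)|-|E(G)|\le n$.
\item[(b)] For every $S\subseteq U$ with $|S|\le n/2$, at least $\D|S|/100$ edges
join $S$ to $U\setminus S$.
\end{enumerate}
Further, whenever $f_j:U\to\{0,\ldots,b\}$ is constant on each line of class $j$
for $1\le j\le r-1$, the following hold.
\begin{enumerate}
\item[(c)] If $f_0:U\to\{0,\ldots,q\}$ is constant on each column, then
$f_0,\ldots,f_{r-1}$ are $r^{-14}$-independent.
\item[(d)] If $\sigma:Z\to\{-1,1\}$, and $f_0(v)$ records the position of $v$ in its
gadget and the restriction of $\sigma$ to this gadget, then
$f_0,\ldots,f_{r-1}$ are $r^{-90}$-independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independent uniformly random bijections
$\pi_j:U\to\{1,\ldots,n/b\}\times\{1,\ldots,b\}$, and let the lines of class $j$ be
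the fibers of the first coordinate of $\pi_j$. We show that each property fails
with probability tending to $0$ as $n\to\infty$ with $\D$ fixed. For (a), this
holds because the expected number of pairs of parallel edges stays bounded.

For (b), let $k\ge1$ satisfy $p:=kb/n\le0.52$. Let $S_i$ and $S_j$ be the unions of
$k$ lines with prescribed indices in two different classes $i$ and $j$. The
probability that $|S_i\cap S_j|\ge0.9kb$ is at most
\[
 \binom{kb}{\lceil0.9kb\rceil}p^{0.9kb}\le(10e)^{0.1kb}p^{0.9kb}\le p^{0.3kb}.
\]
There are at most $(e/p)^{2k}\le p^{-6k}$ choices for the indices, and the sum of
$(kb/n)^{kb/4}$ over all these $k$ tends to $0$. So we may assume that no such
intersection occurs.

Given a non-empty $S$ with $|S|\le n/2$, let $S_j$ be the union of the lines of
class $j$ which have more than half of their vertices in $S$. If
$|S\triangle S_i|$ and $|S\triangle S_j|$ were both at most $|S|/40$, then
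$|S_i\cap S_j|\ge0.9\max\{|S_i|,|S_j|\}$ and $|S_i|,|S_j|\le0.52n$. After adding
lines to the smaller set, this is an intersection we have excluded. Hence
$|S\triangle S_j|>|S|/40$ for at least $r-2$ classes. Class $j$ contributes at
least $\frac b2|S\triangle S_j|$ edges between $S$ and $U\setminus S$, and (b)
follows.

For (c) and (d), fix $f_0$, fix $f_1,\ldots,f_{r-1}$ as functions of the line
indices, and fix a set $\Omega$ of possible values of $(f_0,\ldots,f_{r-1})$. The
number of $v\in U$ with $(f_0(v),\ldots,f_{r-1}(v))\in\Omega$ has expectation $n$
times the product measure of $\Omega$. It changes by at most $2$ if two values of
one $\pi_j$ are exchanged. Exposing the values of the $\pi_j$ one at a time, Azuma's
inequality (cf.~\cite{MR}) shows that it deviates from its expectation by more
than $\eta n$ with probability at most $2\exp(-\eta^2n/(8r))$.

The number of choices for $\Omega$ does not depend on $n$. By~\eqref{sizeZ}, the
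numbers of choices for the functions in (c) and in (d) are at most
\begin{align*}
 (q+1)^{2n/q}(b+1)^{rn/b}&=\exp(O(nr^{-30}\log r)),\\
 2^{|Z|}(b+1)^{rn/b}&=\exp(O(nr^{-185})),
\end{align*}
respectively. A union bound with $\eta=r^{-14}$ and $\eta=r^{-90}$ completes the
proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Let $G$ and $H$ be as in Lemma~\ref{lines}, and let $s:=\lceil\D/2\rceil+K$. We show
that $G$ has no proper weighting with values in $\{0,\ldots,s\}$. Then
$\chi'_t(G)\ge s+2>\frac\D2+\D^{1/1000}$. This suffices, since $G$ is a subgraph of
a $\D$-regular graph, and proper weightings restrict to subgraphs.

Suppose that there is such a weighting, and use the notation of
Section~\ref{prelim}. We have $\delta_z=O(r^{120})$ for $z\in Z$. Thus,
by~\eqref{sizeZ} and Lemma~\ref{lines}(a),
\[
 \sum_{v\in V}\delta_v=O(Kn).
\]
Summing over all lines $L$ and all columns $Q$, we find
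\[
 2\sum_{uv\in E(H)}\xi_u\xi_v
 =\sum_L\xi(L)^2+\sum_Q\Big(\xi(Q\cup Z(Q))^2-\xi(Z(Q))^2\Big)
 -r\sum_{v\in U}\xi_v^2.
\]
As $t^2\le q$, we have $\sum_Q\xi(Z(Q))^2\le n$. So Lemma~\ref{identity} yields
\begin{equation}\label{budget}
 \sum_{v\in V}C_v\le r\sum_{v\in U}\xi_v^2+O(Kn),
\end{equation}
and in particular
\begin{equation}\label{crude}
 \sum_{v\in V}\|x_v\|m_v=O(rn).
\end{equation}
We will also use the following consequence of Fact~\ref{equi}. If
$\|x_u\|\le\alpha$, then $\|x_u+\ell_e\|\le2\alpha$ or $\|\ell_e\|>\alpha$. Hence, for
every $v\in V$ and $\alpha>0$,
\begin{equation}\label{ends}
 |\{e=uv:\|x_u\|\le\alpha\}|\le4\alpha\D+m_v/\alpha+O(\delta_v).
\end{equation}

There are two cases. The special vertices rule out the first, and the lines rule
out the second.

\begin{case}\label{case1}
At least $n/2$ vertices $v\in U$ have $\|x_v\|\le0.001$.
\end{case}

\begin{claim}\label{near}
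$\sum_{v\in V}\|x_v\|=O(rn/\D)$.
\end{claim}

Let $S:=\{v\in U:\|x_v\|>0.001\}$, and let $T$ be the set of all vertices with at
least $\D/200$ edges to $U\setminus S$. For $v\in T$, inequality~\eqref{ends} with
$\alpha=0.001$ gives $\D=O(m_v+\delta_v)$. Therefore
$\sum_{v\in T}\|x_v\|=O(rn/\D)$ by~\eqref{crude}. Lemma~\ref{lines}(b) implies
$|S\cap T|\ge|S|/200$, so $|S|=O(rn/\D)$. Every vertex outside $T$ has at least
$\D/2$ edges to $S$. Thus $|V\setminus T|\le2|S|$, and the claim follows.

\medskip
Let $\sigma_v:=1$ if $x_v\ge\frac12$ and $\sigma_v:=-1$ otherwise, and let
$\beta_v:=\sum_{e=uv}\sigma_u$.

\begin{claim}\label{balance}
We have
\[
 \sum_{v\in V}|\beta_v|=O(rn),\qquad
 \sum_{z\in Z}|\beta_z|=O(r^{-50}tn),\qquad \sigma(U)=O(tn/\D).
\]
\end{claim}

Call $e=uv$ {\em misplaced} at $v$ if $\sigma_u=1$ and $x_u+\ell_e<1$, or if
$\sigma_u=-1$ and $x_u+\ell_e\ge1$. By Fact~\ref{equi}, $|\beta_v|$ is at most
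$O(\delta_v)$ plus twice the number of edges misplaced at $v$. Such an edge
satisfies
\begin{equation}\label{mis}
 \|\ell_e\|\le\|x_u\|\qquad\mbox{and}\qquad|x_u+\ell_e-1|\le\|x_u\|.
\end{equation}

Name the ends of a misplaced edge $v_1$ and $v_2$ so that
$\|x_{v_1}\|\ge\|x_{v_2}\|$, and charge the edge to $v_1$. By~\eqref{mis},
$\|x_{v_2}+\ell_e\|\le2\|x_{v_1}\|$. By Fact~\ref{equi}, only
$O(\D\|x_{v_1}\|+\delta_{v_1})$ edges are charged to $v_1$. Now Claim~\ref{near}
gives the first estimate.

Let $\alpha:=r^{-50}$ and $z\in Z$. By~\eqref{mis} and Fact~\ref{equi}, only
$O(\alpha\D+\delta_z)=O(\alpha\D)$ edges $uz$ with $\|x_u\|\le\alpha$ are misplaced
at $z$. By Claim~\ref{near}, only $O(rn/(\alpha\D))$ vertices have $\|x_u\|>\alpha$,
and each has at most $t$ neighbors in $Z$. With~\eqref{sizeZ}, this gives the
second estimate. The third follows from the first, as
$\sum_{v\in V}\beta_v=\D\sigma(U)+O(\D|Z|)$.

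\medskip
Informally, the first estimate forces each column to cancel the signs of its
special neighbors, while the second says that the special vertices do not see
this cancellation. To obtain a contradiction, define four functions on $U$. For
$v$ in the column $Q$, let
\[
 M(v):=\sigma(Q),\qquad F(v):=\sigma(Z(Q)).
\]
Let $\Lambda(v)$ be the point of $[-q,q]$ nearest to $\sum_{L\ni v}\sigma(L)$, where
the sum is over lines, and let $Y:=\Lambda+M+F$. Since $|M+F|\le q$ and
$\beta_v=\sum_{L\ni v}\sigma(L)+M(v)+F(v)-r\sigma_v$, we have
\begin{equation}\label{Y}
 |Y(v)|\le\min\{2q,\ |\beta_v|+r\}.
\end{equation}

Consider one gadget. Over its attached columns, $F$ has some mean $a$, variance
$t/4$, and sixth central moment at most $15(t/4)^3$, by six-wise independence. Let
$\nu:=(a^2+t/4)^{1/2}\ge\sqrt t/2$. Set $W:=F/\nu$ on the attached columns of this
gadget, and $W:=0$ on its plain columns. Doing this in every gadget defines $W$ on
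$U$, and $|W|\le2\sqrt t$.

Let $\ex^*$ and $\cov$ refer to a uniformly random vertex of a uniformly random
column. This distribution has density $\rho\le2$ with respect to $\pr$, and
$\rho(v)$ depends only on the size of the column of $v$. We have $\ex^*W^6=O(1)$ and
$|\ex^*W|\le\frac12$. We now estimate the covariance of $W$ with each of the four
functions.

Let $\bar\nu$ be the average of $\nu$ over all gadgets. Half of the columns of each
gadget are plain, so $\ex^*(FW)=\bar\nu/2$ and $|\ex^*F|\le\bar\nu/2$. Hence
\[
 \cov(F,W)\ge\bar\nu/4\ge\sqrt t/8.
\]
Within each gadget, $\sum_Q\sigma(Q)\sigma(Z(Q))=\sum_z\sigma_z\beta_z$. So
Claim~\ref{balance} gives
\[
 |\cov(M,W)|\le\frac qn\Big(\frac{2}{\sqrt t}\sum_{z\in Z}|\beta_z|+|\sigma(U)|\Big)
 =O(r^{-20}\sqrt t).
\]
Next, $\cov(\Lambda,W)=\ex\big(\Lambda\cdot\rho(W-\ex^*W)\big)$. Apply
Lemma~\ref{lines}(d), where $f_j$ counts the vertices with $\sigma_u=1$ on a line.
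The first factor is a function of $f_1,\ldots,f_{r-1}$, and the second is a function
of $f_0$ with mean $0$. Hence
\[
 |\cov(\Lambda,W)|=O(q\sqrt t\,r^{-90})=O(r^{-60}\sqrt t).
\]
Adding up, $\cov(Y,W)\ge\sqrt t/10$. On the other hand, H\"older's inequality,
\eqref{Y} and Claim~\ref{balance} yield
\[
 \cov(Y,W)=O\big((\ex^*|Y|^{6/5})^{5/6}\big)=O(r^{5/6}q^{1/6})=O(r^6).
\]
As $t>r^{15}/2$, this is a contradiction, and Case~\ref{case1} is impossible.

\begin{case}\label{case2}
Fewer than $n/2$ vertices $v\in U$ have $\|x_v\|\le0.001$.
\end{case}

We will show that the lower bounds in Lemma~\ref{split}(i) add up to the right hand
side of~\eqref{budget}, up to $O(Kn)$. This leaves almost nothing for the $R_v$.

Let $\eps:=r^{-9}$. For $v\in U$ in the column $Q$, let $B_0(v):=Q\cup Z(Q)$, and for
$j\ge1$ let $B_j(v)$ be the line of class $j$ through $v$. These sets have sizes
$b_0:=q$ and $b_j:=b$. For an arc $I$, define random variables
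\[
 X_j(v):=\sum_{u\in B_j(v)}\big(\one_I(x_u)-|I|\big),\qquad X:=\sum_{j=0}^{r-1}X_j.
\]
By Lemma~\ref{lines}(c), the $X_j$ are $r^{-14}$-independent. Let
$\tilde X_0,\ldots,\tilde X_{r-1}$ be independent variables with the same
distributions. Since $\sum_jb_j=\D+r$,
\begin{equation}\label{DX}
 D_v(I)=X(v)+r\big(|I|-\one_I(x_v)\big).
\end{equation}
By~\eqref{L1} and~\eqref{crude}, it follows for $0<\alpha<1$ that
\begin{equation}\label{Xsmall}
 \int\ex\big(|X|\,\one_{\{\|x_v\|>\alpha\}}\big)\,dI=O(r/\alpha).
\end{equation}
Call $\varphi:U\to\mathbb R$ a {\em block function} if it is constant on each column,
or constant on each line of one class.

\begin{claim}\label{unif}
There are numbers $p(I)\ge0$ with $\int p(I)\,dI=O(\eps)$ such that every block
function $\varphi$ satisfies
\[
 \big|\ex\big(\varphi\cdot(\one_I(x_v)-|I|)\big)\big|\le p(I)\max|\varphi|.
\]
\end{claim}

Let $S:=\{v\in U:\|x_v\|\le\eps\}$, so $|S|\le n/2$. Summing~\eqref{ends} over
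$v\in U\setminus S$, and using Lemma~\ref{lines}(b) and~\eqref{crude}, we get
$\D|S|=O(\eps\D n+rn/\eps^2)$. Thus $|S|=O(\eps n)$. Let
\[
 p_0(I):=\pr(|X|>\eps q)+\eps.
\]
By~\eqref{Xsmall} and Markov's inequality,
$\int p_0(I)\,dI=O(\eps+r/(\eps^2q))=O(\eps)$.

Fix $I$, and write $p_0=p_0(I)$ and $\gamma:=\pr(x_v\in I)-|I|$. We have
$|\sum_j\tilde X_j|\le\eps q$ with probability at least $1-p_0$. Conditioning on all
summands but one, we see that $X_j$ lies in some interval of length $2\eps q$ with
probability at least $1-p_0$. It always lies in an interval of length $b_j$, so
$\ex|X_j-\ex X_j|=O(p_0b_j)$.

Moreover, $\ex X_0=q\gamma+O(t)$, and $\ex X_j=b\gamma$ for $j\ge1$. As
$|\ex X|=O(p_0\D)$ and $t\le\eps q$, we obtain $\gamma=O(p_0)$, and therefore
$\ex|X_j|=O(p_0b_j)$. The average of $\one_I(x_u)-|I|$ over the line $B_j(v)$ is
$X_j(v)/b$, and its average over the column $Q$ of $v$ is $(X_0(v)+O(t))/|Q|$. So
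the claim holds with $p(I)$ a constant multiple of $p_0(I)$.

\begin{claim}\label{orth}
For all arcs $I$ outside a set of measure $O(1/r)$, there is a set $T\subseteq U$
with $\pr(v\notin T)=O(r^{-4})$ and $\ex\big(\one_T\,g_I(x_v)X\big)=O(1)$.
\end{claim}

By Claim~\ref{unif}, there is an arc $I_0\subseteq(0.005,0.995)$ with $|I_0|\ge0.98$
and $p(I_0)=O(\eps)$. Let $U_0:=\{v\in U:x_v\in I_0\}$. For an arc $I$, let $I'$ and
$I''$ be the two arcs of length $|I|/2$ which form its preimage under $x\mapsto2x$.
Then $\int(p(I')+p(I''))\,dI\le4\int p(I)\,dI$. By~\eqref{Xsmall} and Markov's
inequality, all arcs outside a set of measure $O(1/r)$ satisfy
\[
 \ex(|X|\one_{U_0})\le r^2\qquad\mbox{and}\qquad p(I)+p(I')+p(I'')\le r^{-8}.
\]
Fix such an arc and write $g=g_I(x_v)$. Since
$g_I=\one_{I'}+\one_{I''}-\one_I$, every block function satisfies
\begin{equation}\label{gphi}
 |\ex(g\varphi)|\le r^{-8}\max|\varphi|.
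\end{equation}

To apply this to the $X_j$, we need to truncate them. We have
$\pr(|X|>100r^2)\le0.03+O(\eps)$. Passing to the $\tilde X_i$ and conditioning on
$\tilde X_j$, we find for each $j$ a number $c_j$ such that
$|c_j+\sum_{i\ne j}\tilde X_i|\le100r^2$ with probability at least $0.9$. For
$\lambda\ge200r^2$, let $\mathcal E$ be the event $|X_j-c_j|>\lambda$. Its indicator
is a block function, and so
\begin{align*}
 \pr(\mathcal E\mbox{ and }|X|\le\lambda/2)&\le0.1\,\pr(\mathcal E)+r^{-14},\\
 \pr(\mathcal E\mbox{ and }v\notin U_0)&\le0.02\,\pr(\mathcal E)+O(\eps),\\
 \pr(v\in U_0\mbox{ and }|X|>\lambda/2)&\le2r^2/\lambda.
\end{align*}
These three events cover $\mathcal E$. Hence
\begin{equation}\label{tail}
 \pr(|X_j-c_j|>\lambda)=O(r^2/\lambda+\eps),
\end{equation}
which is trivially true for $0<\lambda<200r^2$ as well. Taking for $\lambda$ a large
constant times $r^3$, we find a vertex at which $|X|\le100r^2$ and
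$|X_j-c_j|=O(r^3)$ for all $j$. Thus $\bar c:=\sum_jc_j=O(r^4)$.

Let $T$ be the set of vertices with $|X_j-c_j|\le r^7$ for all $j$. Let
$Y_j:=X_j-c_j$ if $|X_j-c_j|\le r^7$, and $Y_j:=0$ otherwise. By~\eqref{tail},
$\pr(v\notin T)=O(r^{-4})$ and $\ex|Y_j|=O(r^2\log r)$. On $T$ we have
$X=\bar c+\sum_jY_j$, so
\[
 \ex(\one_TgX)=\bar c\,\ex(\one_Tg)+\sum_j\ex(gY_j)-\sum_j\ex(\one_{U\setminus T}\,gY_j).
\]
By~\eqref{gphi}, $|\ex(\one_Tg)|=O(r^{-4})$ and $|\ex(gY_j)|\le1/r$, so the first two
terms are $O(1)$. If $v\notin T$ and $Y_j(v)\ne0$, then $|X_i(v)-c_i|>r^7$ for some
$i\ne j$. By $r^{-14}$-independence and~\eqref{tail},
\[
 \ex(\one_{U\setminus T}|Y_j|)\le O(r^{-4})\,\ex|Y_j|+O(r^7\cdot r^{-14})=O(1/r).
\]
So the third term is $O(1)$ as well, and the claim follows.

\begin{claim}\label{tight}
$\sum_{e\in E'}\|\ell_e\|=O(Kn)$.
\end{claim}

For an arc as in Claim~\ref{orth}, equation~\eqref{DX} gives
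\begin{align*}
 \ex\big(g_I(x_v)D_v(I)\big)^+&\ge\ex\big(\one_T\,g_I(x_v)D_v(I)\big)\\
 &=r\,\ex\big(g_I(x_v)(|I|-\one_I(x_v))\big)+O(1).
\end{align*}
For the remaining arcs, the same lower bound holds with error $O(r)$, as the left
hand side is non-negative. For every $x\in[0,1]$,
\[
 \int g_I(x)\big(|I|-\one_I(x)\big)\,dI=2\int_{g_I(x)=1}|I|\,dI=x(1-x).
\]
Thus Lemma~\ref{split}(i) yields
\[
 \sum_{v\in U}(C_v-R_v)\ge\frac r2\sum_{v\in U}x_v(1-x_v)-O(Kn).
\]
Subtract this from~\eqref{budget}, using $R_z\le C_z$ for $z\in Z$ and
$\xi_v^2=\frac14-x_v(1-x_v)$. We get
\[
 \sum_{v\in V}R_v\le rn\left(\tfrac14-\tfrac32\,\ex\big(x_v(1-x_v)\big)\right)+O(Kn).
\]
Now $x(1-x)$ is the measure of the arcs containing $x$ but not $0$. By
Claim~\ref{unif} with $\varphi=1$,
\[
 \ex\big(x_v(1-x_v)\big)=\int_{0\notin I}\pr(x_v\in I)\,dI
 =\int_{0\notin I}|I|\,dI+O(\eps)=\tfrac16+O(\eps).
\]
The terms of order $rn$ cancel, so $\sum_vR_v=O(Kn)$. The claim now follows from
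Lemma~\ref{split}(ii).

\medskip
It remains to look at very short arcs. Let $\mu:=K^4$ and $I:=(y,y+\mu/\D)$, where
$y$ is uniformly distributed in $(0.33,0.334)$. Let
$U_1:=\{v\in U:x_v\in A\}$. Each of the three intervals of $A$ contains an arc
which is shorter by at most $0.001$ and has $p=O(\eps)$. So $|U_1|\ge0.75n$ by
Claim~\ref{unif}.

Consider the sums~\eqref{move} for $v\in U_1$. A short edge can contribute only if it
lies in $E'$, and then it does so for a proportion $O(\|\ell_e\|)$ of the values of
$y$. By~\eqref{crude}, only $O(rn)$ edges at $U_1$ are not short, and each of them
contributes for a proportion $O(\mu/\D)$ of the values. By Claim~\ref{tight}, the
average of $\sum_{v\in U_1}|D_v(I)|$ over $y$ is therefore $O(Kn)$.

Let $N_j(v):=|\{u\in B_j(v):x_u\in I\}|$ and $N:=N_1+\cdots+N_{r-1}$. Then
\[
 N(v)-\mu=D_v(I)-N_0(v)+r\one_I(x_v),
\]
and the last two terms have average absolute value $O(q\mu/\D)=O(1)$ over $y$. By
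Markov's inequality, we can fix $y$ such that
\[
 \ex\big(|N-\mu|\one_{U_1}\big)=O(K)\qquad\mbox{and}\qquad\pr(x_v\in I)=O(\mu/\D).
\]
The first estimate gives a number $1\le a=O(K)$ with $\pr(|N-\mu|\le a)\ge0.74$. The
second gives, for $j\ge1$,
\[
 \pr(N_j\ne0)\le\ex N_j=b\,\pr(x_v\in I)=O(\mu/r)=O(1/K).
\]
By Lemma~\ref{lines}(c), independent copies of $N_1,\ldots,N_{r-1}$ satisfy the
hypotheses of Lemma~\ref{anti}. Hence $K^4=\mu=O(K^3)$, which is false for large
$\D$. So Case~\ref{case2} is impossible as well, and Theorem~\ref{main} is proved.
\qed

\end{document}
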